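# Large deviations in the free energy of the Sherrington–Kirkpatrick model at fixed spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the samples of the Sherrington–Kirkpatrick model with atypically low free energy when the eigenvalues of the coupling matrix are prescribed and only its eigenvectors are random. For a semicircular bulk and any top eigenvalue $\lambda\ge2$, we prove a variational formula for $\overline{Z^n}$ for all $0<n<1$ and all temperatures, together with its zero-temperature version. In the spin-glass phase, the coefficient $9/640$ of the Kondor–Parisi–Rizzo $n^5$ law is replaced by an explicit universal function of $(\lambda-2)/n^4$. For a typical spectrum the coefficient is $32/10935$, so the eigenvectors alone produce the exponent $6/5$. The Gaussian law is recovered by maximizing over $\lambda$. To leading order, half of its large-deviation cost is paid by the top eigenvalue and half by the eigenvectors.

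## I. Introduction

A spin glass whose free energy lies extensively below the typical value is exponentially rare. For the Sherrington–Kirkpatrick (SK) model the cost of such a sample is now known, and we ask which part of the disorder pays it. The coupling matrix consists of its eigenvalues and an independent, uniformly distributed frame of eigenvectors. There are three reasons to treat them separately.

- In the spherical model the free energy depends on the eigenvalues alone. For Ising spins the eigenvectors also matter, and the Gaussian average hides their share.
- Fixing the spectrum gives an orthogonally invariant spin glass. Its couplings are dependent, so the Gaussian results do not apply.
- The fixed-spectrum problem contains the Gaussian one, which follows from it by a one-dimensional maximization.

The usual tool is $\Phi(n)=-(\beta nN)^{-1}\ln\overline{Z^n}$. Kondor [1] found near the critical temperature that its first correction is of order $n^5$. Parisi and Rizzo [2] obtained, throughout the spin-glass phase,
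$$\Phi(n)=f_{typ}-\tfrac{9}{640}\,(T\dot q(0))^3(\beta n)^5+\dots,\tag{1}$$
where $q(x)$ is the Parisi order parameter. This corresponds to a large-deviation exponent $6/5$.

Talagrand [3] proved the variational formula for $\Phi(n)$, and Ref. [4] treats the ground state. Full replica symmetry breaking was established in Refs. [5,6]. Aronow and Lopatto [7] proved the exponent $6/5$, and Pei [8] proved (1) with its constant for $0<T<1$. The $N^{1/6}$ scale of typical fluctuations is obtained in the preprints [9]. All these works average over the whole Gaussian matrix.

Ising models with a prescribed spectrum were studied with replicas in Ref. [10] and rigorously at high temperature in Ref. [11]. Their typical free energy, without outliers, is determined at all temperatures in the preprint [12]. That is the case $n=0$, while $n=1$ is a rank-one spherical integral [13]. Foini and Kurchan [14] discussed how annealing detaches eigenvalues from the spectrum. We know of no earlier rigorous fixed-spectrum result for $0<n<1$ in the spin-glass phase. We solve this problem for a semicircular bulk.

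Section II states the results. Section III derives the identities that replace Gaussian integration by parts, and Section IV proves the variational formula. Section V obtains the fifth-order law, and Section VI returns to Gaussian couplings. Two appendices contain the estimates on the Parisi equation.

## II. Sample complexity at fixed spectrum

For a symmetric $N\times N$ matrix $J$ let
$$F(J)=\frac1\beta\ln\sum_{\sigma\in\{\pm1\}^N}e^{\beta\,\sigma\cdot J\sigma/2},$$
with $F=\max_\sigma\sigma\cdot J\sigma/2$ at $\beta=\infty$. The free energy per spin is $-F/N$. We put $s=\beta n$, so that $Z^n=e^{sF}$.

A *fixed-spectrum model with top eigenvalue $\lambda$* is a sequence $J=O\Lambda_NO^T$, with $O$ Haar orthogonal and $\Lambda_N$ deterministic and diagonal. We assume that $\|\Lambda_N\|$ is bounded, that the eigenvalue distribution tends to the semicircle law on $[-2,2]$, and that the largest eigenvalue tends to $\lambda\ge2$. Other outliers are allowed. We define
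$$\psi(s,\lambda)=\lim_{N\to\infty}\frac1N\ln\mathbb E\,e^{sF(J)},$$
so that $\Phi=-\psi/s$.

For a nondecreasing integrable $\gamma:[0,1)\to[0,\beta]$, let $u(q,h)$ solve the Parisi equation
$$\dot u=-\tfrac12\,(u''+\gamma\,u'^2),\qquad u(1,h)=\varphi(h):=\beta^{-1}\ln2\cosh\beta h.\tag{2}$$
Dots and primes denote derivatives in $q$ and $h$, and $\varphi=|h|$ at $\beta=\infty$. Set
$$D(q)=\int_q^1\gamma,\qquad\theta=D(0),\qquad\mathcal P(\gamma)=u(0,0)-\frac12\int_0^1q\gamma\,dq.$$
The typical value of $F/N$ in the SK model is $P=\min\mathcal P$ [15–17]. We call the minimizer $\gamma_0$. For $\beta>1$ we write $a=\dot\gamma_0(0)>0$, which is $1/(T\dot q(0))$ in the notation of (1).

Let $\mathcal A_s$ be the set of $\gamma\ge s$ such that $\gamma(q)=s$ wherever $D(q)>1$. We extend such a $\gamma$ by the value $s$ to $q<0$, which extends $u$ and $D$ as well. Define
$$\mathcal Q(\gamma)=\sup_{q\le1}\Big\{u(q,0)+\frac{\theta q}2\Big\}-\frac12\int_0^1q\gamma\,dq,$$
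$$j_\lambda(\theta)=\frac12\int_G^{\max(\theta,G)}\Big(\lambda-z-\frac1z\Big)dz,\qquad G=\frac{\lambda-\sqrt{\lambda^2-4}}2.$$

**Theorem 1.** *For $0<s<\beta\le\infty$ and $\lambda\ge2$, the limit $\psi$ exists and*
$$\psi(s,\lambda)=\inf_{\gamma\in\mathcal A_s}\big\{s\,\mathcal Q(\gamma)+j_\lambda(\theta)\big\}.\tag{3}$$

**Theorem 2.** *Let $1<\beta\le\infty$. As $s\downarrow0$, uniformly for bounded $\kappa\ge0$,*
$$\psi\Big(s,\,2+\frac{\kappa s^4}{a^2}\Big)=sP+\frac{s^6}{a^3}\big(\Xi(\kappa)+o(1)\big),\tag{4}$$
*where $\Xi$ is given parametrically, for $p\ge4/3$, by*
$$\kappa=\frac{p^4}4-\frac{p^3}3,\qquad\Xi=-\frac{p^6}{24}+\frac{3p^5}{20}-\frac{p^4}8+\frac{\kappa^{3/2}}3.\tag{5}$$
*In particular $\Xi(0)=32/10935$.*

The sample complexity $L(\delta)$ denotes either the upper or the lower limit, as $N\to\infty$, of $N^{-1}\ln\mathbb P(F\ge N(P+\delta))$. Statements about $L$ hold for both. We also need the rate function $I(\lambda)=\frac12\int_2^\lambda\sqrt{z^2-4}\,dz$ of the top eigenvalue of the Gaussian orthogonal ensemble (GOE) [18].

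**Corollary.** *Let $1<\beta\le\infty$.*

*(i) In a fixed-spectrum model with $\lambda=2$, as $\delta\downarrow0$,*
$$L(\delta)\sim-\frac56\Big(\frac{a^3}{6c}\Big)^{1/5}\delta^{6/5},\qquad c=\frac{32}{10935}.\tag{6}$$

*(ii) For GOE couplings, (6) holds with $c=9/640$. Moreover, fix $\varepsilon>0$ and a sufficiently small $\delta>0$. Conditionally on $F\ge N(P+\delta)$, the ratio $I(\lambda_{\max})/|L(\delta)|$ lies within $\varepsilon$ of $1/2$ with probability tending to one.*

Fixing a typical spectrum therefore multiplies the rate by $(3^9/2^{12})^{1/5}\approx1.369$, at every $T<1$.

## III. Condensation on the top eigenvector

Until Section IV C we take $\beta<\infty$. Consider
$$J=\lambda vv^T+\sum_{b\ge2}\lambda_be_be_b^T,$$
where the frame $(v,e_2,\dots,e_N)$ is Haar distributed. The $\lambda_b$ may be random but are independent of the frame. We assume that $\Delta_b=\lambda-\lambda_b$ lies in a fixed compact subset of $(0,\infty)$. Put $\xi=v\cdot\sigma/\sqrt N$, $y_b=e_b\cdot\sigma$ and
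$$Z=\sum_\sigma\pi(\sigma)\exp\beta\big(\tfrac12\sigma\cdot J\sigma+\epsilon N\xi\big).\tag{7}$$
The weights $\pi>0$ are random and independent of $J$, with $\mathbb EZ^n<\infty$.

We write $\langle\cdot\rangle$ for the Gibbs average and $\mathbb E_n$ for the disorder average with density $Z^n/\mathbb EZ^n$. For a function $K$ of two replicas let
$$[K]=\beta\,\mathbb E_n\big\langle K(\sigma^1,\sigma^1)-(1-n)K(\sigma^1,\sigma^2)\big\rangle,$$
so that $[1]=s$. The overlap is $R=\sigma^1\cdot\sigma^2/N$, and $R^\perp=R-\xi^1\xi^2$.

Let $\mu$ and $\nu^2$ be the mean and variance of $\xi$ under $\mathbb E_n\langle\cdot\rangle$. The function $N^{-1}\ln\mathbb EZ^n$ is even in $\epsilon$. Its first derivative is $s\mu$ and its second is at least $Ns^2\nu^2$. Hence $\mu\ge0$ for $\epsilon\ge0$, and $\int_0^\infty\nu^2d\epsilon\le1/(sN)$.

We take $\epsilon$ uniform in $[N^{-1/8},2N^{-1/8}]$. This field does not affect the limit of $N^{-1}\ln\mathbb EZ^n$, and $\nu/\epsilon\to0$ on average. In this section and in Section IV A, error terms are understood on average over $\epsilon$. They are uniform in $\pi$ and in the spectrum.

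Rotate the pair $(v,e_b)$ in its plane. The derivative of $\mathbb E\,Z^n\langle y_b\rangle$ vanishes by Haar invariance. This gives a Ward identity of the Goldstone type:
$$\mathbb E_n\langle\xi\rangle=\beta\,\mathbb E_n\Big(\langle y_b^2(\Delta_b\xi+\epsilon)\rangle-(1-n)\langle y_b\rangle\langle y_b(\Delta_b\xi+\epsilon)\rangle\Big).$$
It also holds conditionally on the spectrum. Define
$$\chi_b=\beta\big(\langle y_b^2\rangle-(1-n)\langle y_b\rangle^2\big)\ge s\langle y_b^2\rangle.$$
Since $\sum y_b^2\le N$, bounded weights $c_b\ge0$ depending on the spectrum satisfy
$$\mu\,\mathbb E_n\frac1N\sum_bc_b=\mathbb E_n\frac1N\sum_bc_b(\mu\Delta_b+\epsilon)\chi_b+O(\nu).\tag{8}$$
The choice $c_b=1$ gives $\mu\ge\epsilon s(1-\mu^2-\nu^2)-O(\nu)$. Thus $\mu$ is at least of order $\epsilon$, except for a vanishing fraction of the values of $\epsilon$. We may therefore divide (8) by $\mu$, which has two consequences.

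First, take $c_b=1/\Delta_b$. With $g=[R^\perp]=\mathbb E_nN^{-1}\sum\chi_b$ and $G_N=\mathbb E_nN^{-1}\sum\Delta_b^{-1}$, we get
$$g\le G_N+o(1),\qquad\mu\,(G_N-g)=o(1).\tag{9}$$
The bulk modes carry a susceptibility of at most $G_N$, and any excess condenses on $v$.

Second, $\mathbb E_nN^{-1}\sum c_b\langle y_b^2\rangle\le C\,\mathbb E_nN^{-1}\sum c_b+o(1)$. Interpolate linearly between two deterministic spectra with the same $\lambda$, and take $c_b=|\lambda_b-\lambda_b'|$. This gives
$$\frac1N\big|\ln\mathbb EZ^n-\ln\mathbb EZ'^n\big|\le\frac CN\sum_b|\lambda_b-\lambda_b'|+o(1).\tag{10}$$
Hence only the isolated top eigenvalue and the limiting bulk matter.

## IV. The variational formula

In subsections A and B, the eigenvalue $\lambda>2$ is separated from the rest of the spectrum. By (10) we may use a different bulk for each bound.

### A. The upper bound

Let $B$ act on $v^\perp$, with eigenvalues $b_k$ equal to the zeros of the Hermite polynomial $He_{N-1}(\sqrt N\,\cdot)$. These lie in $(-2,2)$, tend to the semicircle law, and obey Stieltjes' relation [19]
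$$\sum_{l\ne k}\frac1{b_k-b_l}=\frac{Nb_k}2.$$
Suppose the bulk of $J$ is $\sqrt t\,B$. Rotating $(e_k,e_l)$ in $\mathbb E\,Z^n\langle y_ky_l\rangle$ gives
$$\frac{\mathbb E_n\langle y_k^2-y_l^2\rangle}{b_k-b_l}=\beta\sqrt t\;\mathbb E_n\big(\langle y_k^2y_l^2\rangle-(1-n)\langle y_ky_l\rangle^2\big).$$
Sum over $k\ne l$ and add the nonnegative terms $k=l$ on the right. The result is
$$N^{-1}\mathbb E_n\langle\sigma\cdot B\sigma\rangle\le\sqrt t\,[(R^\perp)^2].\tag{11}$$

We now run Guerra's interpolation [15] while moving the top eigenvalue. Let $\gamma=s$ below some $q_0\in[0,1)$. On $[q_0,1)$ let $\gamma$ be a step function with values in $(s,\beta)$. Assume that $d=D(q_0)<\lambda-1$, and note that $\theta=d+sq_0$.

Let $w_\alpha$ be the unnormalized weights of the Ruelle cascade whose parameters are the values of $\gamma/\beta$ on $[q_0,1)$. They exceed $n$, so $\mathbb E(\sum w_\alpha)^n<\infty$. Let $\hat q\in[q_0,1]$ be the overlap of two leaves. Take independent Gaussian fields $z_i(\alpha)$ with covariance $\hat q-q_0$, and use (7) with
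$$J_t=\lambda_tvv^T+\sqrt t\,B,\qquad\lambda_t=\lambda-(1-t)d,\qquad\pi(\sigma)=\sum_\alpha w_\alpha e^{\beta\sqrt{1-t}\,z(\alpha)\cdot\sigma}.$$
Section III applies uniformly in $t$, because $\lambda_t-2\sqrt t\ge\lambda-2-(d-1)_+>0$.

The tilt by $Z^n$ adds a first level with parameter $n$ to the cascade. The invariance property of cascades [16, Ch. 2] therefore gives $[\hat q^2]=2\int_0^1q\gamma$ for all $t$. Also $[(R-\hat q)^2]\le0$, since both self-overlaps equal one.

Let $\phi(t)=N^{-1}\ln\mathbb EZ^n$ and $\rho=\mu^2$. By (11) and Gaussian integration by parts in $z$,
$$\frac{d\phi}{dt}\le\frac s4[(R-\rho)^2]-\frac s2[R(\hat q-q_0)]+\frac s2\,d\rho+o(1).$$
Let $G_t$ be the Stieltjes transform, at $\lambda_t$, of the semicircle law of variance $t$. Insert $[R]=g+s\rho+o(1)$ and use (9):
$$\frac{d\phi}{dt}+\frac s2\int_0^1q\gamma\le\frac s2\Big(q_0G_t+(\theta-G_t)\rho-\frac s2\rho^2\Big)+o(1)\le\frac{\theta^2}4-\frac12\Big(dG_t-\frac{G_t^2}2\Big)+o(1).$$
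The last step maximizes over $\rho$.

The logarithmic potential $\Omega_t(\lambda)$ of this semicircle law satisfies $\partial_\lambda\Omega=G_t$ and $\partial_t\Omega=-G_t^2/2$. The last parenthesis is thus the total derivative of $\Omega_t(\lambda_t)$, and
$$\phi(1)\le\phi(0)-\frac s2\int_0^1q\gamma+\frac{\theta^2}4-\frac12\big(\Omega_1(\lambda)-\ln\lambda_0\big)+o(1).\tag{12}$$
Here $\Omega_1(\lambda)=\lambda G-1-\ln G-G^2/2$.

At $t=0$ write $\lambda_0\xi^2/2=\max_{|m|\le\lambda_0}(m\xi-m^2/2\lambda_0)$ and restrict $m$ to a grid of $N$ points. Subadditivity of $z\mapsto z^n$ and the cascade recursion give
$$\phi(0)\le\max_m\Big\{\frac1N\ln\mathbb E_v\,e^{s\sum_iu(q_0,\,m\sqrt Nv_i)}-\frac{sm^2}{2\lambda_0}\Big\}+o(1).$$
Compare $m\sqrt Nv$ with a Gaussian vector whose entries have variance $\eta=m^2/(\lambda_0\theta)$. Forcing its norm to be $|m|\sqrt N$ has exponential cost $\frac12(\lambda_0\theta-1-\ln\lambda_0\theta)$ per site, and $u$ is Lipschitz in $h$. Hence
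$$\phi(0)\le\max_{0\le\eta\le\lambda_0/\theta}s\Big\{u(q_0-\eta,0)-\frac{\theta\eta}2\Big\}+\frac12(\lambda_0\theta-1-\ln\lambda_0\theta)+o(1).$$
Combining this with (12) and $\lambda_0-sq_0=\lambda-\theta$, we find
$$\limsup_N\phi(1)\le s\mathcal Q(\gamma)+\frac12\int_G^\theta\Big(\lambda-z-\frac1z\Big)dz.\tag{13}$$
Only a bounded range of $\eta$ was used, and $u$ is $L^1$-continuous in $\gamma$. So (13) extends to every $\gamma\in\mathcal A_s$.

For $\theta\ge G$, (13) is the required bound. For $\theta<G$, raise the top eigenvalue to $\theta+1/\theta$. This can only increase $F$, and it makes the integral vanish.

### B. The lower bound

We adapt the Aizenman–Sims–Starr scheme [20], in the form of Ref. [16, Ch. 3].

*The model.* Fix $2<\lambda'<\lambda$. Let $J=\lambda vv^T+W$, where $W$ is a GOE matrix on $v^\perp$ with off-diagonal variance $1/N$. Set
$$\mathcal Z_N=\mathbb E\,\mathbf 1\{\|W\|\le\lambda'\}\,Z^n.$$
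In (7) take $\ln\pi=N^{1/4}\sum_{k\ge1}2^{-k}x_kY_k$. The parameters $x_k$ lie in $[1,2]$, and the $Y_k$ are independent Gaussian fields with covariance $((2+R)/3)^k$. This perturbation changes $N^{-1}\ln\mathcal Z_N$ by $o(1)$.

A deviation of the bulk of $W$ from the semicircle has probability $e^{-cN^2}$, and an outlier has probability $e^{-cN}$ [18]. By (10), an outlier below $\lambda'$ gains only a factor $e^{o(N)}$ from the tilt. Thus $\mathcal Z_N$ has the growth rate of the fixed-spectrum model. Moreover, under $\mathbb E_n$ the bulk is semicircular and
$$\|W\|\to2\quad\text{in probability},\tag{14}$$
uniformly in the parameters. The same holds with variance $1/(N+1)$.

*Adding a spin.* In dimension $N+1$ write $v^+=(v\cos\vartheta,\sin\vartheta)$. Then $w=\sqrt N\sin\vartheta$ is independent of $v$ and asymptotically standard Gaussian. The complement of $v^+$ is spanned by $v^\perp$ and $e=(-v\sin\vartheta,\cos\vartheta)$.

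Restrict to $|w|\le M$. The component of $\sigma^+=(\sigma,\varsigma)$ along $e$ is $\zeta=\varsigma-\xi w+o(1)$, and
$$\tfrac12\sigma^+\!\cdot J^+\sigma^+=\tfrac12\sigma\cdot J^\circ\sigma+\tfrac\lambda2(1-\zeta^2)+\zeta\,z(\sigma)+o(1).$$
Here $J^\circ=\lambda vv^T+W^\circ$ is the $N$-spin matrix with variance $1/(N+1)$. The field $z$ is Gaussian, with covariance $R^\perp+o(1)$. Similarly $\frac12\sigma\cdot J\sigma=\frac12\sigma\cdot J^\circ\sigma+\tilde z(\sigma)$ in law, where $\tilde z$ has covariance $(R^\perp)^2/2+o(1)$.

In both systems the norm constraint can be replaced by $\|W^\circ\|\le\lambda'$. For $W^+$, one inclusion is interlacing. The other holds with probability $1-o(1)$ by (14) and the Schur complement, since $\lambda'>G(\lambda')$. The cavity factors are bounded in $L^2$, so the exceptional event is negligible. For $W$, use (14) and the fact that $\|W-W^\circ\|$ exceeds a fixed constant with probability $e^{-cN^2}$.

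The perturbations for $N$ and $N+1$ spins have covariances that differ by $O(N^{-1/2})$, and the $\epsilon$ terms differ by $o(1)$. With averages taken in the $J^\circ$ system, we obtain
$$\ln\frac{\mathcal Z_{N+1}}{\mathcal Z_N}\ge\ln\mathbb E_n\mathbf 1_{|w|\le M}\Big\langle\sum_\varsigma e^{\beta(\lambda(1-\zeta^2)/2+\zeta z)}\Big\rangle^n-\ln\mathbb E_n\langle e^{\beta\tilde z}\rangle^n+o(1).\tag{15}$$
This is an equality if $\mathcal Z_{N+1}$ is also restricted to $|w|\le M$. By Jensen's inequality the right side is bounded below, uniformly in the parameters.

*The limiting overlaps.* Take independent copies of the disorder, indexed by $\alpha$. Weight them by the points $w_\alpha$ of a Poisson process with intensity $x^{-1-n}dx$. Then $\sum w_\alpha Z_\alpha$ has the law of $(\mathbb EZ^n)^{1/n}\sum w_\alpha$, where $Z$ includes the indicator. Its logarithm therefore has bounded fluctuations.

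In this enlarged system the perturbing fields have covariances $Q^k$, with $Q=\mathbf 1_{\alpha=\alpha'}(2+R)/3$. Hence the Ghirlanda–Guerra identities for $Q$ hold asymptotically, on average over the $x_k$ [16, Sec. 3.2].

Since (15) is bounded below, it suffices to estimate it along sequences of sizes and parameters with three properties: these identities hold in the limit, $\nu/\epsilon\to0$, and both $\mu^2$ and the overlap array converge. Let $r=\lim\mu^2$.

By Panchenko's ultrametricity theorem, the limiting array is a limit of Ruelle cascades and is determined by the law of one overlap. At fixed $w$, both terms of (15) are continuous functionals of the array [16, Chs. 1–3]. Two replicas share the index $\alpha$ with probability $1-n$, and then their overlap has its law under $\mathbb E_n\langle\cdot\rangle$. The cascade is thus described by
$$\gamma(q)=s+(\beta-s)\lim\mathbb E_n\langle\mathbf 1\{R\le q\}\rangle.$$

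With positive probability, arbitrarily many replicas have all mutual overlaps near any given point of the support. Since $R-r$ is positive semidefinite in the limit, the support lies in $[r,1]$. So $\gamma=s$ below $r$, and $g\to d:=D(r)$. Now (9) gives
$$d\le G,\qquad d=G\ \text{ if }r>0.\tag{16}$$
In particular $\gamma\in\mathcal A_s$.

*Evaluation.* The second logarithm in (15) tends to $\frac s2\int_r^1(q-r)\gamma$. In the first, put $c=\sqrt r\,w$. The sum over $\varsigma$ gives the terminal condition $\varphi(h+\lambda c)-ch-\lambda c^2/2$. The corresponding solution of the Parisi equation is
$$u\big(q,\,h+c(\lambda-D(q))\big)-ch-\tfrac12c^2(\lambda-D(q)),$$
as one checks by substitution. We need it at $(r,0)$, where (16) gives $c(\lambda-d)=c/d$.

Let $M\to\infty$ and use $\theta=d+sr$. The right side of (15) tends to
$$\ln\mathbb E_w\,e^{s\,u(r,\sqrt rw/d)-srw^2/2d}-\frac s2\int_r^1(q-r)\gamma=s\,u(q_1,0)-\frac12\ln\frac\theta d-\frac s2\int_r^1(q-r)\gamma,$$
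with $q_1=r-r/(d\theta)$. Using (16) and $\int_0^1q\gamma=sr^2/2+rd+\int_r^1(q-r)\gamma$, this becomes
$$s\Big\{u(q_1,0)+\frac{\theta q_1}2-\frac12\int_0^1q\gamma\Big\}+j_\lambda(\theta).\tag{17}$$

*Self-consistency.* It remains to show that $q_1$ attains the supremum in $\mathcal Q$. Add to the $(N+1)$-spin system one of two independent Gaussian fields:

- a field of variance $t$ on the last spin;
- a field of variance $t/(N+1)$ on every spin.

By symmetry between sites, the two give the same derivative of $\ln\mathcal Z_{N+1}$ at $t=0$. The same symmetry gives $\mathbb E_nw^2\le1$, so the restriction $|w|\le M$ changes these derivatives by $O(M^{-2})$. The second derivatives in $t$ are bounded, so the first derivatives pass to the cavity limit.

In that limit the second field adds $s\theta t/2$. As $M\to\infty$, the first replaces $u(q_1,0)$ by $u(q_1-t,0)$. Therefore $\dot u(q_1,0)=-\theta/2$, the derivative being taken from the left. This derivative equals $-u''(q,0)/2$ and is continuous in $q$. Since $q\mapsto u(q,0)$ is concave (Appendix A), $q_1$ is a maximizer.

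Thus (17) equals $s\mathcal Q(\gamma)+j_\lambda(\theta)$, which is at least the infimum in (3). Averaging (15) over the parameters and summing over $N$ proves the lower bound.

### C. The spectral edge and zero temperature

Raising the top eigenvalue by $\varepsilon$ isolates it and changes $F$ by at most $N\varepsilon/2$. The right side of (3) is Lipschitz in $\lambda$, because $\partial_\lambda j_\lambda=(\theta-G)_+/2$ and $\theta\le1+s$ on $\mathcal A_s$. Letting $\varepsilon\to0$ proves (3) for every fixed-spectrum model at finite $\beta$.

Both $F/N$ and $u$ differ from their zero-temperature versions by at most $\beta^{-1}\ln2$. The lower bound at $\beta=\infty$ follows because $\mathcal A_s$ increases with $\beta$. For the upper bound, apply subsection A to a step function, let $\beta\to\infty$, and approximate in $L^1$ as before. This completes the proof of Theorem 1.

## V. The fifth-order law

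Let $1<\beta\le\infty$ and $D_0(q)=\int_q^1\gamma_0$. Appendix A shows that $D_0=1-aq^2/2+O(q^3)$. Appendix B proves the following two estimates.

**Lower estimate.** Let $\ell$ be small. Let $\omega$ be supported in $[2\|\omega\|_1,\ell]$, with $|\omega|\le1/4$. For every $\gamma\in\mathcal A_s$,
$$\mathcal Q(\gamma)-P\ge\int\omega\,(D-D_0)-\frac12\big(1+C\|\omega\|_\infty+C\ell^2\big)\int\omega^2.\tag{18}$$

**Plateau estimate.** Let $\gamma=s$ below $q_0=ps/a$ and $\gamma=\gamma_0$ above, with $p\ge4/3$ bounded. For small $s$ we have $\gamma\in\mathcal A_s$ and
$$\mathcal Q(\gamma)-P=\frac12\int_0^{q_0}(D-D_0)^2+O(s^6).\tag{19}$$

We rescale by
$$q=\frac{sy}a,\qquad D=1+\frac{s^2}aA(y),\qquad G=1-\frac{s^2}ak.$$
Then $D_0$ becomes $A_0(y)=-y^2/2$ in the limit, and $k^2=\kappa+o(1)$. Since $\Xi$ is continuous, we may identify $\kappa$ with $k^2$.

*The trial function.* Choose $p$ from (5). The plateau profile is
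$$A_*(y)=p-\frac{p^2}2-y\quad(y\le p),\qquad A_*=A_0\quad(y\ge p).$$
It crosses $-k$ at $y_*=p-p^2/2+k$. We have $y_*<p$ because $k<p^2/2$. We have $y_*>0$ because $\kappa-A_*(0)^2=\frac23p^3-p^2$ is positive when $p\ge2$.

By (3) and (19), the quantity $a^3(\psi-sP)/s^6$ is asymptotically at most
$$\frac12\int(A_*-A_0)^2+\frac12\int_{-k}^{A_*(0)}(\kappa-z^2)\,dz.\tag{20}$$
The first term is $p^5/15-5p^4/24+p^3/6$. The sum is the function $\Xi(\kappa)$ of (5).

*Localization.* For the converse, take any $\gamma\in\mathcal A_s$ and let $r_1=(\theta-1)_+/s\le1$. If $r_1>0$, then $D\ge1$ on $[0,r_1]$. In all cases $j_\lambda\ge-(sr_1)^3/6$.

Let $\ell$ be the smaller of $r_1$ and a small fixed constant. Apply (18) with $\omega=a\ell^2/12$ on $[\ell/2,\ell]$. This gives
$$s\mathcal Q+j_\lambda-sP\ge c\,s\ell^5-(sr_1)^3/6.$$
The infimum is at most $sP+O(s^6)$, so only $r_1=O(s)$ matters. Equivalently, $A(0)$ is bounded above.

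*The matching bound.* We have $\gamma=s$ where $D>1$. Where $G\le D\le1$, we have $\gamma\ge s$ and $\lambda-D-1/D\ge0$. The substitution $z=D(q)$ therefore gives
$$j_\lambda(\theta)\ge\frac s2\int_{D>G}\Big(\lambda-D-\frac1D\Big)dq=\frac{s^6}{a^3}\Big(\frac12\int_{A>-k}(\kappa-A^2)\,dy+o(1)\Big).\tag{21}$$
The set $\{A>-k\}$ is bounded, since $A$ has slope at most $-1$. In (18) take $\omega=s^2\hat\omega/a$, with
$$\hat\omega=\begin{cases}A-A_0,&A>-k,\\ \min(A_*,-k)-A_0,&A\le-k.\end{cases}$$
This function is bounded and has bounded support.

Introduce the convex function $\Theta(A)=\frac12\min(A,-k)^2$, and let
$$\mathcal T(y)=\tfrac12A_0^2-AA_0+\Theta(A_*)+\Theta'(A_*)(A-A_*).$$
The sum of the rescaled integrands in (18) and (21) is at least $\mathcal T$:

- Where $A>-k$, the sum is $\frac12A_0^2-AA_0+\Theta(A)$, and convexity applies.
- Where $A\le-k$, it is $\frac12A_0^2-AA_0+mA-m^2/2$ with $m=\min(A_*,-k)$. This equals $\mathcal T$ if $m=A_*$. If $m=-k$, use $-kA-k^2/2\ge k^2/2$.

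To meet the support condition in (18), we set $\omega=0$ for $q<s^2$. There $\mathcal T$ is bounded above and the integrand of (21) is bounded, so the rescaled loss is $O(s)$.

Finally, (20) shows that
$$\int\mathcal T\,dy=\Xi(\kappa)+\int_0^p\Psi\,(A-A_*)\,dy,\qquad\Psi=-A_0+A_*\mathbf 1_{y>y_*}.$$
The function $\Psi$ equals $y^2/2$ below $y_*$ and $\frac12(y-p)(y-2+p)$ on $(y_*,p)$. It changes sign once, from positive to negative. Its integral is
$$\int_0^p\Psi=\frac{p^2}2-\frac{p^3}3-\frac{A_*(0)^2-\kappa}2,$$
which vanishes by (5). Since $A-A_*$ is nonincreasing on $[0,p]$, we conclude that $\int_0^p\Psi\,(A-A_*)\ge0$. This proves Theorem 2.

*The sample complexity.* Suppose that $\psi(s)-sP\sim cs^6/a^3$. Chebyshev's inequality, with $s$ determined by $\delta=6cs^5/a^3$, gives the upper bound in (6).

By convexity, $\psi'(s)-P\sim6cs^5/a^3$ along the dense set of points of differentiability. At such a point, $F/N$ concentrates at $\psi'(s)$ under the tilted measure. Undoing the tilt gives $L(\delta)\ge\psi(s)-s\psi'(s)$ whenever $\psi'(s)>P+\delta$. This matches the upper bound as $\delta\to0$ and proves part (i) of the Corollary.

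## VI. On Gaussian couplings

Conditionally on its eigenvalues, a GOE matrix has Haar eigenvectors. Deviations of the bulk have speed $N^2$. The event $\|J\|>K$ has probability at most $e^{-cK^2N}$ for large $K$, while $F$ grows only linearly in $\|J\|$. Theorem 1 and Varadhan's lemma therefore give
$$\lim_N\frac1N\ln\mathbb E\,e^{sF}=\max_{\lambda\ge2}\{\psi(s,\lambda)-I(\lambda)\}.\tag{22}$$
The corresponding upper bound holds when $\lambda_{\max}$ is restricted to a closed set.

The plateau function with $p=3/2$ can be used in (3) for every $\lambda$. It has $\theta=1+(\frac38+o(1))s^2/a$, and (19) gives
$$\psi(s,\lambda)-I(\lambda)\le sP+\Big(\frac9{640}+o(1)\Big)\frac{s^6}{a^3}+j_\lambda(\theta)-I(\lambda).$$
The function $j_\lambda(\theta)-I(\lambda)$ has $\lambda$-derivative $(\theta-1/G)/2$, so it is concave. For bounded $k$ it equals
$$-\frac{s^6}{6a^3}\Big\{\Big(k-\frac38\Big)^2\Big(2k+\frac38\Big)+o(1)\Big\}.\tag{23}$$

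Conversely, $p=3/2$ in (5) gives $\kappa=9/64$ and $\Xi=63/1280$. At this point $I\sim\frac9{256}s^6/a^3$, and
$$\frac{63}{1280}-\frac9{256}=\frac9{640}.$$
We thus recover (1), and with it (6) for $c=9/640$.

Now let $\delta=6cs^5/a^3$, so that $|L(\delta)|\sim\frac9{128}s^6/a^3$. Apply Chebyshev's inequality on the event that $k$ stays a fixed distance from $3/8$. By (23), this event costs an additional amount of order $s^6$, so it is negligible conditionally on $F\ge N(P+\delta)$. Hence $I(\lambda_{\max})\sim\frac9{256}s^6/a^3\sim|L(\delta)|/2$. This proves part (ii).

## VII. Conclusions

We have determined the moments of order $0<n<1$ of the SK partition function as a function of the coupling spectrum. Apart from the bulk, they depend only on the top eigenvalue. The fifth-order law holds at fixed spectrum with the scaling function (5), and the temperature enters only through $T\dot q(0)$. The Gaussian coefficient is $9/640=\max_\kappa\{\Xi(\kappa)-\frac23\kappa^{3/2}\}$.

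At zero temperature, the estimate quoted in Ref. [2] gives $L\simeq-1.6325\,\delta^{6/5}$ for Gaussian couplings. By (6), the same estimate gives $L\simeq-2.235\,\delta^{6/5}$ at a typical fixed spectrum.

The proof uses the semicircular bulk in (11) and in the cavity step, so other bulk laws are not covered. We always take $N\to\infty$ first, and make no claim about the matching with small deviations proposed in Ref. [2].

## Appendix A: Properties of the Parisi equation

We use the standard regularity of (2) [17]. The function $u$ is even, convex and 1-Lipschitz in $h$. Its $h$-derivatives are bounded away from $q=1$, and it is continuous in $\gamma$ for the $L^1$ norm.

*Concavity of $q\mapsto u(q,0)$.* By approximation we may take $\beta<\infty$ and $\gamma$ a step function. We claim that $V=u''+\gamma u'^2$ is nonincreasing in $|h|$.

At $q=1$, with $\gamma=\beta$, it is constant. Lowering $\gamma$ subtracts a multiple of $u'^2$, which preserves the claim. On a step $[q,q']$, the Cole–Hopf formula expresses $V(q,h)$ as the average of $V(q',z)$ over $z\ge0$ with weight
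$$e^{\gamma u(q',z)-z^2/2(q'-q)}\cosh\frac{hz}{q'-q}.$$
These weights have a monotone likelihood ratio in $|h|$, so the claim is again preserved.

It follows that $u''(q,0)=\max_hV(q,h)$. The averaging formula shows that this maximum is nondecreasing in $q$. Since $\dot u(q,0)=-u''(q,0)/2$, concavity follows.

*The equilibrium solution.* Let $1<\beta\le\infty$ and let $u_0$ correspond to $\gamma_0$. With $B$ a Brownian motion, define
$$dX=\gamma_0u_0'\,dq+dB,\quad X_0=0,\qquad m_q=u_0'(q,X_q),\qquad\Gamma(q)=\mathbb E\,m_q^2.$$
We use two known results.

- The function $\gamma_0$ vanishes at zero and is smooth near zero. The support of $d\gamma_0$ is $[0,q_\beta]$ with $0<q_\beta<1$ for finite $\beta$ [5], and is $[0,1)$ for $\beta=\infty$ [6].
- On this support $\Gamma(q)=q$. Moreover $\int_0^1(\gamma-\gamma_0)(\Gamma-q)\,dq\ge0$ for every order parameter $\gamma$ [17,21].

Along $X$, Itô's formula gives
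$$dm=u_0''\,dB,\qquad\frac d{dq}\mathbb Eu_0''=-\gamma_0\mathbb Eu_0''^2,\qquad\frac d{dq}\mathbb Eu_0''^2=\mathbb E(u_0'''^2-2\gamma_0u_0''^3).$$
Near zero we therefore have $\mathbb Eu_0''^2=1$. Hence $u_0''(0,0)=1$ and $u_0''''(0,0)^2=2a$.

The odd function $u_0'''$ solves a homogeneous linear parabolic equation. It is nonpositive for $h>0$ by the claim on $V$, and it is not identically zero. Hopf's lemma gives $u_0''''(0,0)=-\sqrt{2a}<0$.

We also need
$$\mathbb Eu_0''(q,X_q)=D_0(q)\quad\text{near }q=0.\tag{A1}$$
For finite $\beta$ the left side is $\beta(1-\Gamma(1))+\int_q^1\gamma_0\,d\Gamma$. An integration by parts gives (A1), because $\Gamma(q)=q$ on the support.

For $\beta=\infty$ it suffices to show that the monotone function $\mathbb Eu_0''$ tends to zero at $q=1$. Here $m_1=\pm1$, so $\mathbb E|m_1-m_q|=1-q$. Hölder's inequality then gives
$$\int_q^1\mathbb Eu_0''=\mathbb E(m_1-m_q)(B_1-B_q)=O\big((1-q)^{5/4}\big),$$
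as required. In particular $D_0(0)=1$ in both cases.

## Appendix B: The functional $\mathcal Q$ near equilibrium

*Proof of (18).* We start from the control representation of $u$ [17], in the martingale form used in Refs. [4,22]. Let $\tilde B$ be a Brownian motion started at time $q_2$, and let $\tilde m$ be a martingale with values in $[-1,1]$. With $\varphi^*$ the Legendre transform of $\varphi$,
$$u(q_2,0)\ge\mathbb E\big(\tilde m_1\tilde B_1-\varphi^*(\tilde m_1)\big)+\frac12\int_{q_2}^1\gamma\,\mathbb E\tilde m_q^2\,dq.\tag{B1}$$
Equality holds for $\gamma=\gamma_0$, $q_2=0$ and $\tilde m=m$.

We run the equilibrium martingale on a different clock. Put $q_2=2\int\omega$, and define $\tau$ by $\tau(q_2)=0$ and $\dot\tau=1+2\omega$. Then $\tau(q)=q$ for $q\ge\ell$. Take $\tilde m_q=m_{\tau(q)}$ and $d\tilde B_q=dB_{\tau(q)}/\sqrt{\dot\tau}$.

The term $\varphi^*$ is unchanged. By (A1), the term $\mathbb E\,\tilde m_1\tilde B_1$ changes by $\int(\sqrt{\dot\tau}-\dot\tau)D_0(\tau)\,dq$. Subtract the equality case of (B1) and drop the nonnegative term $\frac12\int(\gamma-\gamma_0)(\Gamma-q)$:
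$$\mathcal Q(\gamma)-P\ge\int(\sqrt{\dot\tau}-\dot\tau)D_0(\tau)+\frac12\int_{q_2}^\ell\gamma\,(\tau-q)+\frac{\theta q_2}2-\frac12\int_0^{q_2}q\gamma.$$
After an integration by parts, the last three terms equal
$$\int\omega D+\frac12\int_0^{q_2}(q_2-q)\gamma\,dq\ \ge\ \int\omega D,$$
for either sign of $q_2$.

In the first term we use
$$\sqrt{\dot\tau}-\dot\tau=-\omega-\tfrac12\omega^2+O(|\omega|^3),\qquad0\le D_0\le1,\qquad|D_0(\tau)-D_0(q)|\le C\ell\|\omega\|_1.$$
Since $\|\omega\|_1^2\le\ell\int\omega^2$, this proves (18).

*Proof of (19).* For $\mathcal P$ in place of $\mathcal Q$, this is the plateau expansion of Ref. [2, Appendix B]; see also Ref. [8]. We give a proof that includes $\beta=\infty$.

For small $s$ we have $\gamma_0(q_0)>s$ and $D(q_0)<1$, so $\gamma\in\mathcal A_s$. Let $U=u-u_0$, $\delta\gamma=\gamma-\gamma_0$ and $\delta D=D-D_0$. On $[0,q_0]$,
$$\dot U+\tfrac12U''+\gamma_0u_0'U'=-\tfrac12\delta\gamma\,(u_0'^2+2u_0'U')-\tfrac12\gamma U'^2,\qquad U(q_0,\cdot)=0.\tag{B2}$$
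Both $\delta\gamma$ and $q_0$ are $O(s)$. By the maximum principle, each $h$-derivative of $U$ is $O(s^2)$.

Differentiating (B2) twice at $h=0$ gives $\dot U''(q,0)=-\delta\gamma+O(s^2)$. Hence $U''(q,0)=\delta D(q)+O(s^3)$. By evenness in $h$,
$$\mathbb E\,u_0'U'(q,X_q)=q\,\delta D+O(s^4),\qquad\mathbb E\,U'^2(q,X_q)=O(s^5).$$
Apply Itô's formula to (B2) along $X$ and use $\Gamma(q)=q$:
$$\mathcal P(\gamma)-P=\int_0^{q_0}q\,\delta\gamma\,\delta D\,dq+O(s^6)=\frac12\int_0^{q_0}(\delta D)^2+O(s^6).$$

It remains to compare $\mathcal Q$ with $\mathcal P$. The concave function $u(q,0)+\theta q/2$ has derivative $(\theta-u''(0,0))/2=O(s^3)$ at $q=0$. For $|q|<q_0$ its second derivative is
$$\tfrac14u''''(q,0)+\tfrac s2u''(q,0)^2=-\tfrac14\sqrt{2a}+O(s).$$
Its supremum therefore exceeds its value at zero by $O(s^6)$. This proves (19).
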